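\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{{\rm E}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cov}{{\rm cov}}
\newcommand{\var}{{\rm var}}
\newcommand{\OP}{O_{\rm P}}
\newcommand{\oP}{o_{\rm P}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}

\title{Misspecified Mixed Model Analysis without a Model for the Trait:\\
Limit, Distribution and Efficiency of REML}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the restricted maximum likelihood (REML) estimator of heritability from $n$ individuals and $p$ markers, when no model links the trait to the markers. The markers may be correlated and standardized, covariates may be present, and $p$ may have any order from $n$ up to $o(n^2)$. We find the deterministic limit of the REML equation and prove a central limit theorem for its root. For uncorrelated markers, REML estimates the variance explained by the best linear predictor at the minimax rate $\sqrt p/n$, whatever the number and sizes of the effects. For correlated markers we obtain the asymptotic bias, and a necessary and sufficient condition for it to vanish for all effects. In the Gaussian linear model with fixed effects, REML attains the exact local asymptotic minimax constant.
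\end{abstract}

\section{Introduction}

In genome-wide association studies, heritability is commonly estimated by fitting a linear mixed model (LMM) in which every marker has an independent Gaussian effect (Yang {\it et al.} 2010). The model is not believed. Most markers have no effect, neighbouring markers are in linkage disequilibrium (LD), and a trait may be binary or may involve dominance and interactions. One would like to know what the REML estimator then estimates, how accurate it is, and whether another estimator could do better.

Jiang {\it et al.} (2014) gave an answer for i.i.d.\ sub-Gaussian genotypes and Gaussian errors. They assumed that $m$ of the $p$ effects are Gaussian and the rest zero, with $n/p$ and $m/p$ bounded away from zero. They showed that the REML equation has a root which estimates the heritability at the rate $\sqrt{\log n/n}$; the 2016 journal version adds asymptotic normality. Bonnet {\it et al.} (2015) obtained the rate $n^{-1/2}$ in a similar model. Dicker and Erdogdu (2016) allowed an arbitrary fixed effect vector $b$, for Gaussian designs. Hu and Li (2022) extended this to heteroscedastic errors and designs with independent, symmetric, sub-Gaussian entries; their central limit theorem requires $\max_j|b_j|=o(p^{-1/4})$. For correlated markers it has long been observed that REML can be biased (Speed {\it et al.} 2012). Wang and Lin (2026) recently gave a sufficient condition for its consistency, for linear transforms of i.i.d.\ designs with $n/p$ tending to a limit in $(0,1)\cup(1,\infty)$, and obtained the rate $\sqrt p/n$ under the random effects model. In all of this work the trait is linear in the markers, and the results for a fixed $b$ take $p$ proportional to $n$.

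It is also known that moment estimators attain the rate $\sqrt p/n$ (Dicker 2014; see Kong and Valiant 2018 for nonlinear responses), and that this rate is minimax (Verzelen and Gassiat 2018). In particular, no estimator is uniformly consistent unless $p=o(n^2)$.

In this paper we drop the linear model and treat the whole range $n\lesssim p=o(n^2)$. We allow LD, and need neither symmetric genotypes nor any restriction on how the effects are spread over the markers.

\subsection{Misspecified LMM and REML estimation}

Let $U$ be the $n\times p$ matrix of genotypes, with rows $u_i'$, whose entries have population mean $0$ and variance $1$. The design matrix $Z$ is either $U$, in which case we put $\iota=0$, or the standardized matrix with entries $(u_{ij}-\bar u_j)/s_j$, in which case we put $\iota=1$. Here $s_j^2=(n-1)^{-1}\sum_i(u_{ij}-\bar u_j)^2$, and a column with $s_j=0$ is set to zero. With $\tilde Z=p^{-1/2}Z$, the assumed model is
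\begin{equation}\label{lmm}
y=X\beta+\tilde Z\alpha+\epsilon,\qquad \alpha\sim N(0,\sigma_\alpha^2I_p),\quad\epsilon\sim N(0,\sigma_\epsilon^2I_n),
\end{equation}
where $X$ is a nonrandom $n\times q$ matrix of rank $q$. Put $N=n-q$ and $\gamma=\sigma_\alpha^2/\sigma_\epsilon^2$. Let $A$ be $n\times N$ with $A'X=0$ and $A'A=I$, and define
\[
P_\gamma=A(I+\gamma A'\tilde Z\tilde Z'A)^{-1}A',\qquad \cQ(\gamma)=y'P_\gamma y,\qquad\cT(\gamma)=\tr P_\gamma .
\]
Maximizing the restricted likelihood amounts to minimizing
\[
\ell(\gamma)=\log\cQ(\gamma)+N^{-1}\log\det(I+\gamma A'\tilde Z\tilde Z'A).
\]
A dot denotes the derivative in $\gamma$. The REML equation is
\begin{equation}\label{reml}
S(\gamma):=\dot\ell(\gamma)=\frac{\dot\cQ}{\cQ}+\frac{N-\cT}{N\gamma}=0,
\end{equation}
which is equivalent to equation (3) of Jiang {\it et al.} (2014). A root $\hat\gamma$ gives the estimators $\hat\sigma_\epsilon^2=\cQ(\hat\gamma)/N$, $\hat\sigma_\alpha^2=\hat\gamma\hat\sigma_\epsilon^2$ and $\hat h=\hat\gamma/(1+\hat\gamma)$. We write $h$, rather than $h^2$, for heritability.

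The true model is only that
\begin{equation}\label{true}
y=X\beta+\xi,\qquad (u_1,\xi_1),\dots,(u_n,\xi_n)\ \mbox{are independent with mean zero}.
\end{equation}
Put $\Sigma=\E u_iu_i'$, $c=\E u_i\xi_i$ and $b=\Sigma^+c$, so that $b'u_i$ is the best linear predictor of $\xi_i$. REML is scale equivariant, so we normalize $n^{-1}\sum_i\E\xi_i^2=1$. The targets are the narrow-sense heritability $h_0=b'\Sigma b$, the residual variance $1-h_0$, and $\gamma_0=h_0/(1-h_0)$.

\subsection{A numerical illustration}

The following numbers come from the formulas of Section \ref{main}, not from simulation. Take $n=2{,}000$, $p=20{,}000$, $h_0=0.6$ and no LD. The variance $\cV_0/n$ of Corollary \ref{noLD} is then $0.0094$. For these values, with $2{,}000$ or more nonzero effects, Dao {\it et al.} (2021) report Monte Carlo variances of $\hat h$ between $0.009$ and $0.010$.

Now let the markers come in independent pairs with correlation $1/2$, and let $n/p\to0$. With $h_0=0.6$, Theorem \ref{limit} shows that $\hat h\to0.72$ if the two effects in each pair are equal, and that $\hat h\to0.24$ if they are opposite.

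\subsection{Outline of theoretical results}

Theorem \ref{limit} gives the limit of the REML equation, with relative error $\sqrt p/n$. Theorem \ref{cons} deduces consistency, uniqueness of the root and global maximality, when the effects are balanced with respect to LD. Corollary \ref{jl} specializes this to the model of Jiang {\it et al.}, and Corollary \ref{iff} characterizes the LD matrices for which REML is always consistent. Theorem \ref{clt} is the central limit theorem, and Theorem \ref{eff} shows that its variance cannot be improved in the Gaussian model.

The proofs regard $\cQ$ as the optimal value of a ridge regression and leave out one individual at a time. The identities used for this are standard. Deterministic equivalents for ridge regression are known in considerable generality (Dobriban and Wager 2018, Cheng and Montanari 2022, Misiakiewicz and Saeed 2024). Here the REML score is only of order $n/p$, and we need it up to an error $o(p^{-1/2})$. Normality is proved by the characteristic function form of Stein's method (Tikhomirov 1980).

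\section{Preliminaries}

Let $\tau=n/p$. We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, spectral and Frobenius norms. All distributions may depend on $n$; the constants $C$, $C_r$ and $\nu$ do not. Put $\psi_i=(u_{ij}^2-1)_{j\le p}$ and $\omega_i=(u_i',\psi_i')'$. In addition to (\ref{true}) we assume the following.
\begin{itemize}
\item[(A1)] $\Sigma$ and $c$ do not depend on $i$, $\Sigma$ has unit diagonal, $1/C\le h_0\le1-1/C$, and $\E|\xi_i|^\nu\le C$ for some $\nu>4$.
\item[(A2)] $\|\E\omega_i\omega_i'\|\le C$, and $\|\omega_i'T\omega_i-\E\omega_i'T\omega_i\|_{L^r}\le C_r\|T\|_F$ for all matrices $T$ and all $r<\infty$.
\item[(A3)] $n\le Cp$ and $(q+1)\sqrt p/n\to0$.
\end{itemize}
When $p\asymp n$, (A3) says that $q=o(\sqrt n)$. Condition (A2) covers independent markers, LD blocks and banded LD:

\begin{proposition}\label{dep}
Suppose that, for each $r$, $\E|u_{ij}|^r$ is bounded uniformly. Suppose also that, for a fixed $k\ge1$, $(u_{ij})_{j\le l}$ is independent of $(u_{ij})_{j>l+k}$ for all $i,l$. Then (A2) holds.
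\end{proposition}

We use four known results.

\begin{lemma}[Mar\v cenko and Pastur 1967, Silverstein and Bai 1995]\label{mp}
There is a probability distribution $F$ on $[0,\infty)$, depending on $\tau$ and $\Sigma$, such that $w=\int(1+\gamma x)^{-1}dF(x)$ satisfies, for ${\rm Re}\,\gamma>0$,
\begin{equation}\label{mpe}
w=1-\frac tn\,\tr\Sigma\Lambda,\qquad\mbox{where}\quad t=\tau\gamma w,\quad\Lambda=(I+t\Sigma)^{-1}.
\end{equation}
For $\gamma>0$ this is the only positive solution.
\end{lemma}

\begin{lemma}[Burkholder 1973]\label{burk}
For martingale differences $d_i$ and $r\ge2$, we have $\|\sum_id_i\|_{L^r}^2\le C_r\sum_i\|d_i\|_{L^r}^2$.
\end{lemma}

\begin{lemma}[Rudelson and Vershynin 2015]\label{dens}
If $\xi_1,\dots,\xi_n$ are independent with densities bounded by $K$, and $|a|=1$, then $a'\xi$ has a density bounded by $\sqrt2K$.
\end{lemma}

\begin{lemma}[van Trees inequality; Gill and Levit 1995]\label{vt}
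Consider a smooth one-parameter model with Fisher information $\mathcal I(\theta)$. Let $\theta$ have an absolutely continuous prior density that vanishes at the ends of a compact interval and has Fisher information $\mathcal I_{\rm pr}$. Then every estimator satisfies $\E(\hat\theta-\theta)^2\ge\{\E\,\mathcal I(\theta)+\mathcal I_{\rm pr}\}^{-1}$.
\end{lemma}

With $w$, $t$ and $\Lambda$ as in (\ref{mpe}), define the following functions of $\gamma$:
\[
\bar b=t\Lambda c,\qquad M=1-c'\bar b,\qquad J_1=c'\Lambda^2c,\qquad J_0=p^{-1}\tr\Sigma^2\Lambda^2,
\]
\begin{equation}\label{sbar}
\bar S=\dot t\,(\gamma wJ_0-J_1/M).
\end{equation}
For $\gamma$ in a compact subset of $(0,\infty)$ we have $\dot t\asymp\tau$, $J_0\asymp1$ and $1-h_0\le M\le1$.

\section{Main theoretical results}\label{main}

Unless another model is specified, we assume (\ref{true}) and (A1)--(A3), and $\iota$ may be $0$ or $1$.

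\begin{theorem}\label{limit}
Uniformly on every compact interval $\Gamma\subset(0,\infty)$,
\[
\tau^{-1}\big(|S-\bar S|+|\dot S-\dot{\bar S}|\big)=\OP(\sqrt p/n),\qquad \cQ/N=wM+\OP(n^{-1/2}).
\]
In particular, every root $\hat\gamma\in\Gamma$ of the REML equation satisfies
\begin{equation}\label{ldlim}
\hat\sigma_\alpha^2=\frac{b'\Sigma^2(I+\hat t\Sigma)^{-2}b}{p^{-1}\tr\Sigma^2(I+\hat t\Sigma)^{-2}}+\OP\Big(\frac{\sqrt p}n\Big),\qquad\hat t=t(\hat\gamma).
\end{equation}
\end{theorem}

Thus the trait enters the limit only through $b$. If $\tau\to0$, the ratio in (\ref{ldlim}) equals $p\,b'\Sigma^2b/\tr\Sigma^2+o(1)$. To compare it with $h_0$, define the {\it LD imbalance}
\[
\vartheta_n=\sup_{t\ge0}\big|b'\Sigma^2(I+t\Sigma)^{-2}b-h_0\,p^{-1}\tr\Sigma^2(I+t\Sigma)^{-2}\big|.
\]
If $\Sigma=I$, then $\vartheta_n=0$ for every $b$.

\begin{theorem}\label{cons}
Suppose that $\vartheta_n\to0$, and fix $\bar\gamma$ with $\bar\gamma\ge2\gamma_0$ for all $n$.
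\begin{itemize}
\item[(i)] With probability tending to one, the REML equation has exactly one root $\hat\gamma$ in $(0,\bar\gamma]$, and it maximizes the restricted likelihood over $[0,\bar\gamma]$. Moreover,
\[
|\hat h-h_0|+|\hat\sigma_\epsilon^2-(1-h_0)|=\OP(\sqrt p/n+\vartheta_n).
\]
\item[(ii)] If the conditional density of $\xi_i$ given $u_i$ is bounded by $C$, then, with probability tending to one, $\hat\gamma$ is the global maximizer over $[0,\infty)$.
\end{itemize}
Theorem \ref{limit} and parts (i) and (ii) remain true if $y$ is replaced by $y+e$, where $e$ is a function of $U$ with $|e|=\OP(1)$.
\end{theorem}

\begin{remark}\label{rand}
The condition $\vartheta_n\to0$ is the analogue of the sufficient condition in Theorem 3 of Wang and Lin (2026). It holds under any LD allowed by (A2) if $m\to\infty$ causal markers are chosen uniformly at random and given independent $N(0,\sigma^2/m)$ effects. Indeed, conditioning on the support gives $\E(b'Tb-\sigma^2p^{-1}\tr T)^2\le C\|T\|^2/m$ for symmetric $T$. Apply this to $\Sigma$ and to $\partial_t\Sigma^2(I+t\Sigma)^{-2}$, whose norm is at most $2(t+\|\Sigma\|^{-1})^{-3}$, and integrate in $t$. The result is $\vartheta_n=\OP(m^{-1/2})$.
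\end{remark}

The next statement strengthens Theorem 1 of Jiang {\it et al.} (2014), and the rate in their Theorem 2. It allows $m/p\to0$ and $n/p\to0$, has no logarithmic factor, and concerns the global maximizer.

\begin{corollary}\label{jl}
Let the entries of $U$ be independent, identically distributed within each column, and have uniformly bounded moments of each order. Let $y$ follow (\ref{lmm}), except that only $m$ components of $\alpha$ are nonzero, where $1\le m\le p$. Suppose that (A3) holds and that $\sigma_\epsilon^2$ and $(m/p)\sigma_\alpha^2$ are bounded away from $0$ and $\infty$. Then the global REML estimator satisfies
\[
\hat\sigma_\epsilon^2-\sigma_\epsilon^2=\OP\Big(\frac{\sqrt p}n\Big),\qquad
\hat\gamma=\frac{|\alpha|^2}{p\sigma_\epsilon^2}+\OP\Big(\frac{\sqrt p}n\Big)=\frac mp\,\frac{\sigma_\alpha^2}{\sigma_\epsilon^2}+\OP\Big(\frac{\sqrt p}n+\frac1{\sqrt m}\Big).
\]
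\end{corollary}

\begin{corollary}\label{iff}
Let $\xi=Ub+\epsilon$, where $\epsilon\sim N(0,(1-h_0)I)$ is independent of $U$ and $h_0$ is fixed. Let $x_+$ and $x_-$ be the largest and the smallest nonzero eigenvalue of $\Sigma$, and suppose that $x_-\ge1/C$. The REML equation has a root with $(\hat h,\hat\sigma_\epsilon^2)\to(h_0,1-h_0)$ in probability, for every sequence $b$ with $b'\Sigma b=h_0$, if and only if $x_+-x_-\to0$.
\end{corollary}

For linear transforms of i.i.d.\ designs with $p\asymp n$, sufficiency was noted by Wang and Lin (2026).

We turn to the distribution. A tilde on a function of $\gamma$ indicates its value at a second argument $\tilde\gamma$. Define
\[
\rho_i=\xi_i-\bar b'u_i,\qquad \pi_i=\frac\iota t\sum_j\bar b_j^2\psi_{ij},\qquad\phi_i=\rho_i^2+\pi_i,
\]
\[
R=\frac1n\sum_i\E\rho_i\tilde\rho_i,\qquad d=\frac{t\tilde t}n\,\tr\Sigma^2\Lambda\tilde\Lambda .
\]
Let $\mathcal G$ be the smooth Gaussian process on $(0,\infty)$ with mean and covariance
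\[
\mu=-\frac t{n^2M}\sum_i\cov(\rho_i^2,u_i'\Lambda u_i),\qquad
\mathcal C=\frac1{nM\tilde M}\Big\{\frac1n\sum_i\cov(\phi_i,\tilde\phi_i)+\frac{2R^2d}{1-d}\Big\}.
\]
This is a covariance, because $R$ and $d$ are positive semidefinite kernels and $0<d<1$ by (\ref{alg}) below.

\begin{theorem}\label{clt}
Suppose that $\gamma_*\in[1/C,C]$ satisfies $\bar S(\gamma_*)=0$ and $|\dot{\bar S}(\gamma_*)|\ge\tau/C$. Put $\sigma^2=wM$. With probability tending to one, the REML equation has exactly one root $\hat\gamma$ in a neighbourhood of $\gamma_*$ of fixed radius. The L\'evy--Prokhorov distance between the laws of
\[
\frac n{\sqrt p}\big(\hat\gamma-\gamma_*,\ \hat\sigma_\epsilon^2-\sigma^2(\gamma_*)\big)\qquad\mbox{and}\qquad
\frac n{\sqrt p}\Big(-\frac{\dot{\mathcal G}}{\dot{\bar S}},\ \sigma^2\mathcal G-\frac{\dot{\mathcal G}}{\dot{\bar S}}\,\partial_\gamma\sigma^2\Big)(\gamma_*)
\]
tends to zero. The second vector has bounded mean and covariance.
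\end{theorem}

Such a $\gamma_*$ exists whenever $\vartheta_n\to0$, but the theorem also applies when REML is biased. Without LD the result is explicit. Let $s$ be the root in $(0,1)$ of
\begin{equation}\label{seq}
s(1-h_0s)=\tau h_0(1-s),
\end{equation}
which is the equation for the accuracy of a polygenic score (Daetwyler {\it et al.} 2008). Put $g_i=b'u_i$ and
\[
\cV_0=2h_0(1-h_0s)\Big\{\frac{(1-h_0s)^2}s+1-h_0\Big\},
\]
\[
\varphi_i=2g_i\xi_i-g_i^2-h_0\xi_i^2+(1-2s+h_0s^2)\Big(g_i^2-\iota\sum_jb_j^2u_{ij}^2\Big).
\]
Let $\varphi^\circ$ be the same expression, with $\iota=0$, in a centered Gaussian pair $(g,\xi)$ with $\E g^2=\E g\xi=h_0$ and $\E\xi^2=1$.

\begin{corollary}\label{noLD}
If $\Sigma=I$, then $\sqrt{n/\cV}\,(\hat h-h_0-\mathcal B)\to N(0,1)$ in distribution, where
\[
\cV=\cV_0+\frac1n\sum_i\var(\varphi_i)-\var(\varphi^\circ)\asymp\frac pn,
\]
\[
\mathcal B=\frac1{n^2}\sum_i\cov\big((\xi_i-sg_i)^2-2s(1-h_0s)g_i(\xi_i-sg_i),\ |u_i|^2\big).
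\]
\end{corollary}

\begin{remark}
Always $\mathcal B=O(\sqrt p/n)$. For an additive trait with independent markers and errors independent of the markers, $\mathcal B=O(1/n)$, which is negligible. Corollary \ref{noLD} thus contains the result of Hu and Li (2022) for independent errors, without symmetry of the design and without a condition on $\max_j|b_j|$. The quantity $\cV_0$ is the variance of Dicker and Erdogdu (2016) in another parametrization. If $p/n\to\infty$, then $\cV/n\sim2p/n^2$ for every trait.
\end{remark}

Finally, consider the Gaussian model $y=Ub+\epsilon$ with $q=0$, independent $u_i\sim N(0,I_p)$ and $\epsilon\sim N(0,\sigma_\epsilon^2I)$. Here $b$ and $\sigma_\epsilon$ are unknown and nonrandom, and $h=|b|^2/(|b|^2+\sigma_\epsilon^2)$. Fix $h_0\in(0,1)$, and define the local risk of an estimator $\check h$ by
\[
\mathcal R_L(\check h)=\sup\Big\{\E\min\big(n(\check h-h)^2/\cV_0,\ 4L^2\big):\ |h-h_0|\le L\sqrt{\cV_0/n}\Big\}.
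\]

\begin{theorem}\label{eff}
Under (A3),
\[
\liminf_{L\to\infty}\,\liminf_{n\to\infty}\,\inf_{\check h}\mathcal R_L(\check h)\ge1 .
\]
The REML estimator with $Z=U$ satisfies $\limsup_n\mathcal R_L(\hat h)\le1$ for every $L$.
\end{theorem}

{\bf Note.} We do not treat $p=o(n)$, unbounded $\|\Sigma\|$, or dependent individuals; in particular, the correlated errors of Hu and Li (2022) are not covered. Theorem \ref{clt} is not claimed for the perturbed response $y+e$. For discrete traits, maximality is proved on bounded intervals only.

\section{Proofs}

\subsection{Proof of Proposition \ref{dep}}

The matrix $\E\omega_i\omega_i'$ has bounded entries and boundedly many nonzero entries in each row, so its norm is bounded. Cut the markers into consecutive blocks of length $k$ and colour the blocks cyclically with three colours. The markers of any two colours form mutually independent groups of size at most $2k$. The matrix $T$ is a sum of three matrices with disjoint supports, each involving only two colours. We may therefore assume that $\omega_i$ consists of independent subvectors $v_l$ of bounded dimension. Then the centered form is
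\[
\sum_l(v_l'T_{ll}v_l-\E v_l'T_{ll}v_l)+\sum_lv_l'\sum_{l'<l}(T_{ll'}+T_{l'l}')v_{l'} .
\]
Apply Lemma \ref{burk} once to the first sum and twice to the second. \qed

\subsection{Notation}

We let $\gamma$ range over the sector $\Omega=\{\gamma\neq0:|\arg\gamma|<\pi/4\}$ and put $\lambda=p/\gamma$. Primes and covariances involve no complex conjugation. All bounds are uniform in $i$ and on compact subsets of $\Omega$. By Cauchy's formula, a moment bound of this kind for an analytic function gives the same bound for its derivatives and for its supremum on compact sets. We use this without comment. We also use often that $\tau\le C$ and $p^{-1/2}=o(\tau)$.

By Lemma \ref{mp}, $\arg t$ lies between $0$ and $\arg\gamma$, so $\|\Lambda\|\le1$. With $m_1=p^{-1}\tr\Sigma\Lambda$, (\ref{mpe}) reads $1/w=1+\gamma m_1$. Hence
\begin{equation}\label{det}
|w|\asymp1,\quad|t|\asymp\tau,\quad|\bar b|+|1-M|=O(\tau),\quad(1+\gamma)w-1=\gamma w(1-m_1)=O(\tau|\gamma|^2).
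\end{equation}
From $\tilde\Lambda-\Lambda=(t-\tilde t)\Sigma\Lambda\tilde\Lambda$ we get $t\tilde w-\tilde tw=(t-\tilde t)(1-d)$. Also $R=1-c'\bar b-c'\tilde{\bar b}+\bar b'\Sigma\tilde{\bar b}$. These give the identities
\begin{equation}\label{alg}
\frac{t-\tilde t}{\gamma-\tilde\gamma}=\frac{\tau w\tilde w}{1-d},\qquad\frac{tM-\tilde t\tilde M}{t-\tilde t}=R,
\end{equation}
the second of which is checked in an eigenbasis of $\Sigma$. For $\tilde\gamma=\gamma$ they are read as derivatives.

For $0\le j\le4$, write $Y=O_j(x)$ if $\|Y\|_{L^r}\le C_rx$ for all $1\le r<\nu/j$ (all finite $r$ if $j=0$). Thus $\xi_i=O_1(1)$. By H\"older's inequality the indices add in products. Let $\E_i$ and $\cov_i$ refer to integration over $(u_i,\xi_i)$ alone. We use three rules.
\begin{itemize}
\item[(R1)] Let $j\le2$. If for each $i$ there is $Y^{(i)}$, not depending on $(u_i,\xi_i)$, with $Y-Y^{(i)}=O_j(x_i)$, then $Y-\E Y=O_j((\sum_ix_i^2)^{1/2})$. This is Lemma \ref{burk} for the Doob martingale.
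\item[(R2)] If $a$ and $T$ do not depend on $(u_i,\xi_i)$, then, conditionally on the other individuals,
\[
a'\omega_i=O_0(|a|),\qquad(1-\E_i)\omega_i'T\omega_i=O_0(\|T\|_F),\qquad|\E_i\omega_i'T\omega_i|\le C\sqrt p\|T\|_F .
\]
This follows from (A2).
\item[(R3)] If $f=f(u_i,\xi_i)=O_3(1)$, then $|\E fu_i|+\|\E f(u_iu_i'-\Sigma)\|_F\le C$. This follows from (R2) by duality.
\end{itemize}

Consider the ridge regression of $\xi$ on $U$. Put
\[
G=(U'U+\lambda I)^{-1},\quad\hat b=GU'\xi,\quad\delta=\hat b-\bar b,\quad V=I+UU'/\lambda,\quad Q=\xi'V^{-1}\xi,\quad\bar G=\Lambda/\lambda .
\]
A superscript $(i)$ means that individual $i$ is left out, with $\lambda$ and $\bar b$ unchanged. Put
\[
w_i=(1+u_i'G^{(i)}u_i)^{-1},\qquad\chi_i=(1-\E_i)u_i'G^{(i)}u_i,\qquad z_i=u_i'\delta^{(i)},\qquad r_i=\xi_i-u_i'\hat b^{(i)}=\rho_i-z_i .
\]
The Sherman--Morrison formula gives
\begin{equation}\label{loo}
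\begin{gathered}
G-G^{(i)}=-w_iG^{(i)}u_iu_i'G^{(i)},\qquad\hat b-\hat b^{(i)}=w_ir_iG^{(i)}u_i,\\
(V^{-1}\xi)_i=w_ir_i,\qquad Q-Q^{(i)}=w_ir_i^2,\qquad\lambda\hat b=\sum_iw_ir_iu_i .
\end{gathered}
\end{equation}
Since ${\rm Re}\,\lambda>0$, we have $\|G\|\le1/|\lambda|$, $\|GU'\|\le|\lambda|^{-1/2}$, $\|V^{-1}\|\le1$ and $|w_i|\le1$. Consequently $|\hat b|$, $|\delta|$, $z_i$ and $r_i-\xi_i$ are $O_1(\sqrt\tau)$, and $\chi_i=O_0(p^{-1/2})$.

\subsection{Leave-one-out estimates}

\begin{lemma}\label{basic}
Let $a$ and $T$ be nonrandom, with $|a|\le1$ and $\|T\|_F\le1$.
\begin{itemize}
\item[(a)] $\tr T(G-\bar G)=O_0(\sqrt n\,p^{-2})$ and $\tr T(G-G^{(i)})=O_0(p^{-3/2})$.
\item[(b)] $w_i-w=-w^2\chi_i+O_0(p^{-1})=O_0(p^{-1/2})$.
\item[(c)] $a'\delta$, $a'\delta^{(i)}$, $|T\delta|$ and $|T\delta^{(i)}|$ are $O_1(\sqrt n/p)$, and $a'(\delta-\delta^{(i)})=O_1(1/p)$.
\item[(d)] $\delta^{(i)\prime}T\tilde\delta^{(i)}=\E\,\delta'T\tilde\delta+O_2(\sqrt n\,p^{-3/2})$.
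\item[(e)] $a'V^{-1}\xi=O_1(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) and (b). Let $w_i^\circ=(1+\tr G^{(i)}\Sigma)^{-1}$. Then $|w_i^\circ|\le1$ and $w_i-w_i^\circ=-(w_i^\circ)^2\chi_i+O_0(1/p)$. By (\ref{loo}) and (R2),
\[
\tr T(G-G^{(i)})=-w_i^\circ\,\tr(G^{(i)}TG^{(i)}\Sigma)+O_0(p^{-2}).
\]
The first term is $O(p^{-3/2})$ and does not depend on individual $i$. This proves the second claim in (a), and (R1) gives $\tr T(G-\E G)=O_0(\sqrt n\,p^{-2})$.

Let $w^\circ=(1+\E\,\tr G\Sigma)^{-1}$. Taking $T$ proportional to $\Sigma$ gives $w_i^\circ-w^\circ=O_0(1/p)$. Hence $w_i-w^\circ=O_0(p^{-1/2})$ and $\E_iw_i-w^\circ=O_0(1/p)$. The form $u_i'TG^{(i)}u_i$ is the sum of $\tr TG^{(i)}\Sigma=O(p^{-1/2})$ and a conditionally centered term that is $O_0(1/p)$. Therefore
\[
\E\,w_iu_i'TG^{(i)}u_i=w^\circ\,\E\,\tr TG\Sigma+O(p^{-3/2}).
\]
Since $I=\lambda G+\sum_iw_iG^{(i)}u_iu_i'$ and $T$ is arbitrary, we obtain
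\[
\|I-(\E G)(\lambda I+nw^\circ\Sigma)\|_F=O(np^{-3/2}).
\]
The argument of $\E\,\tr G\Sigma$ lies between $0$ and $\arg\gamma$, and hence so does that of $t^\circ=\tau\gamma w^\circ$. Thus $\Lambda^\circ=(I+t^\circ\Sigma)^{-1}$ has norm at most one, and $\|\E G-\Lambda^\circ/\lambda\|_F=O(np^{-5/2})$. Substitute this into the definition of $w^\circ$ and subtract (\ref{mpe}). We get
\[
(t^\circ-t)\big\{(\tau\gamma)^{-1}+n^{-1}\tr\Sigma\Lambda^\circ\Lambda\big\}=O(n/p^2).
\]
On $\Omega$ the trace has nonnegative real part, so the factor in braces has modulus at least $1/(C\tau)$. Hence $w^\circ-w=O(n/p^2)$ and $\|\E G-\bar G\|_F=O(np^{-5/2})$. This completes (a) and (b).

(c) The last claim follows from (\ref{loo}) and (R2). By (R1) it gives $a'(\hat b-\E\hat b)=O_1(\sqrt n/p)$. By (b),
\[
\E\,w_ir_ia'u_i=w\,a'(c-\Sigma\,\E\hat b)+O(p^{-1/2}).
\]
Summing over $i$ and using (\ref{loo}), we get $|(\lambda I+nw\Sigma)\E\hat b-nwc|=O(np^{-1/2})$. Since $nw/\lambda=t$, this gives $|\E\hat b-\bar b|=O(np^{-3/2})=O(\sqrt n/p)$. The bounds with $T$ follow row by row.

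(d) By (\ref{loo}), (R2) and (c), $\delta'T\tilde\delta-\delta^{(i)\prime}T\tilde\delta^{(i)}=O_2(\sqrt n\,p^{-2}+p^{-3/2})=O_2(p^{-3/2})$. Apply (R1).

(e) Since $\E_ir_i=0$, the mean is $\sum_ia_i\E(w_i-w)r_i=O(\sqrt\tau)$. Leaving out individual $i$ changes $\sum_ka_k(\xi_k-u_k'\hat b)$ by
\[
w_ir_i\Big\{a_i-u_i'G^{(i)}\sum_{k\ne i}a_ku_k\Big\}=O_1(|a_i|+p^{-1/2}).
\]
Apply (R1).
\end{proof}

The next lemma says that $z_i$ behaves as if it were independent of the trait of individual $i$. This is what replaces the linear model.

\begin{lemma}\label{decouple}
Let $f=f(u_i,\xi_i)=O_3(1)$. Then $\E_ifz_i=O_1(p^{-1/2})$. If $\E f=0$, then also
\[
\E_ifz_i\tilde z_i=O_2(p^{-1/2}),\qquad\E_ifz_i\tilde z_i^2=O_3(p^{-1/2}),\qquad\E_if\chi_iz_i=O_1(p^{-1}).
\]
\end{lemma}

\begin{proof}
In this proof write $\delta$ for $\delta^{(i)}$. Let $T=\E f(u_iu_i'-\Sigma)$ and $T_j=\E fu_{ij}(u_iu_i'-\Sigma)$. By (R3) these have bounded Frobenius norm. The first two quantities equal $(\E fu_i)'\delta$ and $\delta'T\tilde\delta$, and Lemma \ref{basic}(c) applies. The third equals
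\[
\sum_j\delta_j\,\tilde\delta'T_j\tilde\delta+(\E fu_i)'\delta\;\tilde\delta'\Sigma\tilde\delta .
\]
The last term is $O_3(p^{-1/2})$. By Lemma \ref{basic}(c) and (d), $\tilde\delta'T_j\tilde\delta=a_j+O_2(\sqrt n\,p^{-3/2})$ with nonrandom $a_j=O(p^{-1/2})$. So the sum equals $a'\delta+O_3(p\cdot\sqrt n\,p^{-1}\cdot\sqrt n\,p^{-3/2})$ with $|a|=O(1)$, and this is $O_3(p^{-1/2})$.

The fourth quantity equals
\[
\sum_j\delta_j\,\tr T_j\bar G+\sum_j\delta_j\,\tr T_j(G^{(i)}-\bar G).
\]
The vector $(\tr T_j\bar G)_j=\E\{f(u_i'\bar Gu_i-\tr\bar G\Sigma)u_i\}$ has norm $O(p^{-1/2})$ by (R2) and (R3). By Lemma \ref{basic}(a) and (c), both sums are $O_1(\sqrt n\,p^{-3/2})=O_1(1/p)$.
\end{proof}

Now put
\[
W=Q+w\sum_i\pi_i-nwM,\qquad F_i=(1-\E_i)(w_ir_i\rho_i)+w\pi_i,\qquad\Delta_i=w_ir_i^2+w\pi_i .
\]
By (\ref{loo}), $W-\Delta_i$ does not depend on individual $i$. Also $\E_iF_i=0$. Since $\pi_i=O_0(\tau)$,
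\begin{equation}\label{small}
F_i=w(\xi_i^2-\E\xi_i^2)+O_2(\sqrt\tau),\qquad\Delta_i=w\xi_i^2+O_2(\sqrt\tau).
\end{equation}

\begin{lemma}\label{expand}
We have
\begin{gather}
W=\sum_iF_i+nwM\mu+O_2(1),\label{rep}\\
W=w(\xi'\xi-n)+O_2(n/\sqrt p),\label{size}\\
\E_iF_i\tilde\Delta_i=w\tilde w\Big\{\cov(\phi_i,\tilde\phi_i)+\frac{2Rd}{1-d}\,\E\rho_i\tilde\rho_i\Big\}+O_4(p^{-1/2}).\label{covar}
\end{gather}
\end{lemma}

\begin{proof}
By (\ref{loo}), $Q=\sum_iw_ir_i\xi_i=\sum_iw_ir_i\rho_i+\lambda\bar b'\hat b$. We have $\E u_i\rho_i=\bar b/t$ and $w/t=\lambda/n$. So Lemma \ref{basic}(b) gives
\[
\E_iw_ir_i\rho_i=w\E\rho_i^2-\frac\lambda n\bar b'\delta^{(i)}-w^2\E_i\chi_i\rho_i^2+w^2\E_i\rho_i\chi_iz_i+O_2(1/p).
\]
We treat the last three displayed terms in turn.
\begin{itemize}
\item By Lemma \ref{basic}(c), $(\lambda/n)\bar b'\delta^{(i)}=(\lambda/n)\bar b'\delta+O_1(1/p)$.
\item By (R3) and Lemma \ref{basic}(a), $\E_i\chi_i\rho_i^2=\cov(\rho_i^2,u_i'\bar Gu_i)+O_0(p^{-3/2})$.
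\item By Lemma \ref{decouple}, $\E_i\rho_i\chi_iz_i=O_1(1/p)$.
\end{itemize}
Sum over $i$. The terms $\lambda\bar b'\delta$ cancel. Since $w\sum_i\E\rho_i^2+\lambda\bar b'\bar b=nwM$ and $w\bar G=t\Lambda/n$, we obtain (\ref{rep}). By (R2), $nwM\mu=O(n/\sqrt p)$, so $\E W=O(n/\sqrt p)$. Now (\ref{size}) follows from (\ref{small}) and (R1) applied to $W-w\xi'\xi$.

For (\ref{covar}), Lemma \ref{basic}(b) gives
\[
\E_iF_i\tilde\Delta_i=w\tilde w\,\cov_i\big(\phi_i-\rho_iz_i,\ \tilde\phi_i-2\tilde\rho_i\tilde z_i+\tilde z_i^2\big)+O_4(p^{-1/2}).
\]
Expand the covariance into six terms. By Lemma \ref{decouple} all are $O_4(p^{-1/2})$, except for $\cov(\phi_i,\tilde\phi_i)$ and
\[
2\cov_i(\rho_iz_i,\tilde\rho_i\tilde z_i)=2(\E\rho_i\tilde\rho_i)\,\delta^{(i)\prime}\Sigma\tilde\delta^{(i)}+O_4(p^{-1/2}).
\]
By Lemma \ref{basic}(d), $\delta^{(i)\prime}\Sigma\tilde\delta^{(i)}=\kappa+O_2(p^{-1/2})$, where $\kappa=\E\,\delta'\Sigma\tilde\delta$. To find $\kappa$, take expectations in the identity
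\[
\frac{\gamma Q-\tilde\gamma\tilde Q}{\gamma-\tilde\gamma}=\xi'V^{-1}\tilde V^{-1}\xi=\sum_iw_i\tilde w_ir_i\tilde r_i .
\]
The right side gives $nw\tilde w(R+\kappa)+O(n/\sqrt p)$. We know that $\E Q=nwM+O(n/\sqrt p)$, and Cauchy's formula extends this bound to divided differences. By (\ref{alg}), the left side therefore gives $nw\tilde wR/(1-d)+O(n/\sqrt p)$. Hence $\kappa=Rd/(1-d)+O(p^{-1/2})$.
\end{proof}

\subsection{Covariates and standardization}

\begin{lemma}\label{std}
Uniformly on compact subsets of $\Omega$,
\[
\cQ=nwM+W+\OP(q+1),\qquad\cT=nw+\OP(q+1).
\]
\end{lemma}

\begin{proof}
We may assume that $X'X=I_q$. Let $e_0=n^{-1/2}(1,\dots,1)'$ and $\Pi=I-\iota e_0e_0'$. Let $D={\rm diag}(s_j^2)$ if $\iota=1$ and $D=I$ if $\iota=0$, so that $Z=\Pi UD^{-1/2}$. Put $H=D-I$ and $\bar\psi=n^{-1}\sum_i\psi_i$. Then $H_{jj}=\iota\bar\psi_j+O_0(1/n)=O_0(n^{-1/2})$. We write $\circ$ for the entrywise product.

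We work on the event where $\min_jD_{jj}\ge1/2$ and $\|X'\Pi U\|^2\le2p$. The first inequality holds with probability tending to one, by the moment bounds and because $p\le n^2$. For the second, the entries of $UU'/p-I$ on and above the diagonal are centered and uncorrelated, with variances $O(1/p)$. Hence $\E\|X'\Pi(UU'/p-I)\Pi X\|_F^2=O(q^2/p)\to0$.

{\it Step 1.} For real $\gamma$, and hence on $\Omega$, $\cQ$ is the stationary value of the quadratic function
\[
(\beta,x)\mapsto(\xi-X\beta-\Pi Ux)'(\xi-X\beta-\Pi Ux)+\lambda x'Dx .
\]
For real vectors, $|X\beta+\Pi Ux|\ge|\beta+X'\Pi Ux|$. So on our event the real part of the Hessian is at least $C^{-1}{\rm diag}(I_q,pI_p)$. It follows that $\cQ$ differs from the value at $(0,\hat b)$ by at most $C(|\nabla_\beta|^2+|\nabla_x|^2/p)$, where the gradient is taken at that point.

The residual at $(0,\hat b)$ is $V^{-1}\xi+k_0e_0$, where $k_0=\iota e_0'(\xi-V^{-1}\xi)=O_1(1)$ by Lemma \ref{basic}(e). The value there is $Q+\lambda\hat b'H\hat b+O_2(1)$. Lemma \ref{basic}(e) also gives $|\nabla_\beta|=O_1(\sqrt q)$. Since $U'V^{-1}\xi=\lambda\hat b$,
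\[
\tfrac12\nabla_x=\iota(e_0'V^{-1}\xi)U'e_0+\lambda H\hat b .
\]
Now $\hat b_j=O_1(|\bar b_j|+\sqrt n/p)$, so $|H\hat b|$ and $|\bar\psi\circ\hat b|$ are $O_1(\sqrt{\tau/n})=O_1(p^{-1/2})$. Thus $|\nabla_x|=O_1(\sqrt p)$, and
\[
\cQ=Q+\iota\lambda\sum_j\hat b_j^2\bar\psi_j+O_2(q+1)=Q+w\sum_i\pi_i+\iota Y+O_2(q+1),
\]
where $Y=\lambda\eta'\bar\psi$ and $\eta=\hat b\circ\hat b-\bar b\circ\bar b$.

{\it Step 2.} We show that $Y=O_2(1)$. By Lemma \ref{basic}(c), $|\eta^{(i)}|=O_2(\tau p^{-1/2})$. The coordinates of $x=\hat b-\hat b^{(i)}=w_ir_iG^{(i)}u_i$ are $O_1(1/p)$, and $\eta-\eta^{(i)}=2\hat b^{(i)}\circ x+x\circ x$. The matrix $T=G^{(i)}{\rm diag}(\hat b^{(i)})$ has $\|T\|_F=O_1(\sqrt\tau/p)$. So (R2) gives
\begin{equation}\label{eta}
(\eta-\eta^{(i)})'\psi_i=2w_ir_i\,\E_i(u_i'T\psi_i)+O_2(1/p),\qquad\E_i(u_i'T\psi_i)=O_1(\sqrt n/p).
\end{equation}
Since $\E_iw_ir_i=O_1(p^{-1/2})$, we get
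\[
\E Y=\frac\lambda n\sum_i\E(\eta-\eta^{(i)})'\psi_i=O(1).
\]
With $\bar\psi^{(i)}=\bar\psi-\psi_i/n$,
\[
Y-\lambda\eta^{(i)\prime}\bar\psi^{(i)}=\frac\lambda n\eta^{(i)\prime}\psi_i+\frac\lambda n(\eta-\eta^{(i)})'\psi_i+2\lambda w_ir_iu_i'G^{(i)}(\hat b^{(i)}\circ\bar\psi^{(i)})+\lambda(x\circ x)'\bar\psi^{(i)}.
\]
Each of the four terms is $O_2(n^{-1/2})$: the first and third by (R2), the second by (\ref{eta}), and the fourth coordinate by coordinate. Now (R1) gives $Y=O_2(1)$, which proves the claim for $\cQ$.

{\it Step 3.} Put $K=UD^{-1}U'/p$. The matrices $K$ and $AA'\Pi K\Pi AA'$ differ by a matrix of rank at most $2(q+1)$. The same is true of their resolvents, which have norm at most one. Hence $\cT=\tr(I+\gamma K)^{-1}+O(q+1)$. Let $G_D=(U'U+\lambda D)^{-1}$, so that $\tr(I+\gamma K)^{-1}=n-\tr UG_DU'$. Expanding $G_D=G-\lambda GHG+\lambda^2GHG_DHG$, and using $\lambda UG=V^{-1}U$ and $\lambda GU'UG=-\gamma\partial_\gamma(\lambda G)$, we get
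\[
\tr(I+\gamma K)^{-1}=\tr V^{-1}-\gamma\sum_jH_{jj}\,\partial_\gamma(\lambda G_{jj})-\tr(V^{-1}UHG_DHU'V^{-1}).
\]
The last term is at most $Cp^{-1}\|UH\|_F^2=O_0(1)$ in modulus. By Lemma \ref{basic}(a), $\partial_\gamma(\lambda G_{jj})=\dot\Lambda_{jj}+O_0(\sqrt n/p)$, where $\dot\Lambda_{jj}=O(\tau)$ is nonrandom. So the middle term is $-\iota\gamma\sum_j\dot\Lambda_{jj}\bar\psi_j+O_0(1)=O_0(1)$, by (R1) and (R2). Finally, Lemma \ref{basic}(a) and (\ref{mpe}) give
\begin{equation}\label{trv}
\tr V^{-1}=n-p+\lambda\,\tr G=nw+O_0(1).
\end{equation}
This proves the claim for $\cT$.
\end{proof}

\subsection{Proof of Theorem \ref{limit}}

We have $\cQ(0)=\xi'\xi-|X'\xi|^2=\xi'\xi+\OP(q)$, and $q+1=o(n/\sqrt p)$. So Lemma \ref{std} and (\ref{size}) give
\begin{equation}\label{key}
\begin{gathered}
\cQ=w\{\cQ(0)-n(1-M)\}+\OP(n/\sqrt p),\\
\cQ(0)=n+\OP(\sqrt n),\qquad\cT=nw+\OP(q+1).
\end{gathered}
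\end{equation}
This proves the claim about $\cQ/N$. On a fixed complex neighbourhood of $\Gamma$, $M$ is bounded away from zero and $\dot M=O(\tau)$. There (\ref{reml}) and (\ref{key}) give
\[
S=\frac{\dot w}w+\frac{\dot M+\OP(p^{-1/2})}{M+\OP(n^{-1/2})}+\frac{1-w}\gamma+\oP(p^{-1/2})
=\frac{\dot w}w+\frac{1-w}\gamma+\frac{\dot M}M+\OP(p^{-1/2}).
\]
Now $\dot M=-\dot tJ_1$. By (\ref{alg}) with $\tilde\gamma=\gamma$,
\[
\frac{\dot w}w+\frac{1-w}\gamma=\frac{\dot t}t-\frac w\gamma=\frac{\dot t\,d}t=\dot t\,\gamma wJ_0 .
\]
Thus $S=\bar S+\OP(p^{-1/2})$ on that neighbourhood, and the same bound holds for the derivative on $\Gamma$. Note that $p^{-1/2}/\tau=\sqrt p/n$. At a root, $\gamma wM=J_1/J_0+\OP(\sqrt p/n)$, which gives (\ref{ldlim}). \qed

\subsection{Proof of Theorem \ref{cons}}

Let $1+B_k$, $k\le N$, be the eigenvalues of $A'\tilde Z\tilde Z'A$. Let $\zeta_k$ be the coordinates of $A'y$ in an eigenbasis chosen as a function of $U$. In terms of $h=\gamma/(1+\gamma)$ and $\theta_k=1+hB_k$, we have $\ell=\log f+g+\log\cQ(0)$, where
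\[
f(h)=\frac{(1+\gamma)\cQ}{\cQ(0)}=\frac1{\cQ(0)}\sum_k\frac{\zeta_k^2}{\theta_k},\qquad g(h)=\frac1N\sum_k\log\theta_k .
\]
Here $f$ is convex, $g$ is concave, and $h\,\partial_hg=1-(1+\gamma)\cT/N$. By (\ref{det}) and (\ref{key}), $f-1$ and $\partial_hg$ are $\OP(\tau)$ on compact subsets of $\Omega$, and so are their derivatives. Put $x_k=B_k/(2+B_k)$. Evaluating $\partial_hg$, $\partial_h^2g$, $f$ and $\partial_hf$ at $h=1/2$ shows that
\begin{equation}\label{sums}
\sum_kx_k,\quad\sum_kx_k^2,\quad\sum_k\zeta_k^2x_k,\quad\sum_k\zeta_k^2x_k^2\quad\mbox{are all }\OP(n\tau).
\end{equation}

{\it Part (i).} We have $M=1-\int_0^tJ_1\,dt$ and $m_1=1-\int_0^tJ_0\,dt$. Therefore
\[
J_1=h_0J_0+O(\vartheta_n),\qquad M=(1-h_0)(1+\gamma_0m_1)+O(\vartheta_n).
\]
Using $1/w=1+\gamma m_1$, we get, on compact subsets of $(0,\infty)$,
\[
\bar S=\bar S_0+O(\tau\vartheta_n),\qquad\bar S_0=\frac{\dot t\,J_0\,(\gamma-\gamma_0)}{(1+\gamma m_1)(1+\gamma_0m_1)} .
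\]
Both functions have second derivatives of order $\tau$, so $\dot{\bar S}-\dot{\bar S}_0=o(\tau)$. The factor multiplying $\gamma-\gamma_0$ is of exact order $\tau$, uniformly on $(0,\bar\gamma]$. Fix $0<\gamma_1\le\gamma_0/2$. By Theorem \ref{limit}, with probability tending to one, $S$ has exactly one zero in $[\gamma_1,\bar\gamma]$, at which it changes from negative to positive, and $\hat\gamma-\gamma_0=\OP(\sqrt p/n+\vartheta_n)$. Since $wM=1-h_0+O(\vartheta_n)$ at $\gamma_0$, the bound for $\hat\sigma_\epsilon^2$ follows.

It remains to show that $S<0$ on $[0,\gamma_1]$ if $\gamma_1$ is a small constant. Let $h_1=\gamma_1/(1+\gamma_1)$. With probability tending to one, $\partial_h\ell(h_1)\le-\tau/C$, and $\partial_hg(h_1)\ge-C\tau\gamma_1$ by (\ref{det}) and (\ref{key}). Here $C$ does not depend on $\gamma_1$. For small $\gamma_1$ we thus get $\partial_hf(h_1)\le-\tau/C$, with a new $C$. By convexity, $\partial_hf\le-\tau/C$ and $f\le1$ on $[0,h_1]$. By concavity,
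\[
\partial_hg\le\partial_hg(0)\le(\tr\tilde Z\tilde Z'-N)/N=\OP\{(q+1)/n\}=\oP(\tau).
\]
Hence $\partial_h\ell<0$ on $[0,h_1]$, with probability tending to one.

{\it Part (ii).} Put
\[
\mathcal K(h,v)=\sum_k\{\log(v\theta_k)+\zeta_k^2/(v\theta_k)\}.
\]
Then $\min_v\mathcal K(h,v)$ equals $N\ell$ up to a constant. Fix a small $\eta>0$ and let $\bar h=1-\eta^4$. Suppose that some $h\in[\bar h,1)$ has $\ell(h)\le\ell(h_0)$, and let $v=N^{-1}\sum_k\zeta_k^2/\theta_k$ be the minimizing value for this $h$. We show that this event has small probability. The $\OP$ terms below do not depend on $\eta$. By Lemma \ref{dens}, for every $x>0$,
\begin{equation}\label{logb}
\E\{\log_+(x/\zeta_k^2)\mid U\}\le C\sqrt x .
\end{equation}

First, $v$ and $1/v$ are $\OP(1)$. Indeed, $\theta_k\le2+B_k$ gives $v\ge\cQ(1)/N$, which is bounded away from zero in probability. Next, with probability tending to one, $\cT(1)/N\le1-1/C$, so at least $N/C$ eigenvalues exceed $1/C$, for a new $C$. The corresponding terms of $\mathcal K(h,v)$ are at least $\log(v/C)$. Every other term is at least $\log\zeta_k^2$. Since $\mathcal K(h,v)\le\mathcal K(h_0,1)\le\OP(N)$, (\ref{logb}) gives $v=\OP(1)$.

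Let $I=\{k:1+B_k<\eta\}$. By (\ref{sums}), $\sum_{k\in I}(1+\zeta_k^2)=\OP(n\tau)$. Let $\mathcal K_1$ be the part of $\mathcal K$ with $k\notin I$. Then (\ref{sums}) gives $\partial_h\mathcal K_1=\OP(n\tau)$ at $h=1/2$. On $[1/2,1]$ we have $\theta_k\ge\eta(1+B_k/2)$ for $k\notin I$, so $\partial_h^2\mathcal K_1=\eta^{-3}\OP(n\tau)$ there, again by (\ref{sums}). Hence
\[
\mathcal K_1(h,v)\ge\mathcal K_1(\bar h,v)-\eta\,\OP(n\tau).
\]
For $k\in I$ we have $\theta_k(h)\le\theta_k(\bar h)\le2\eta$. For $0<x\le\bar x$ and $z>0$,
\[
\log x+z/x\ge\log\bar x+z/\bar x-\log_+(\bar x/z).
\]
So the terms with $k\in I$ decrease, from $\bar h$ to $h$, by at most $\sum_{k\in I}\log_+(2\eta v/\zeta_k^2)$. This is $\sqrt\eta\,\OP(n\tau)$ by (\ref{logb}). Altogether, $\ell(h)\ge\ell(\bar h)-\sqrt\eta\,\OP(\tau)$.

On the other hand, integrating $S=\bar S_0+\oP(\tau)$ gives $\ell(\bar h)-\ell(h_0)\ge\tau/C$ with probability tending to one, where $C$ does not depend on $\eta$. So the limiting probability of our event tends to zero with $\eta$. Part (i), applied on $[0,\bar h]$, finishes the proof.

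{\it The perturbed response.} The proofs of Theorem \ref{limit} and of parts (i) and (ii) used only (\ref{key}) and (\ref{logb}). The latter is not affected by $e$. Adding $e$ changes $\cQ(0)$ by $\OP(\sqrt n)$. It changes $\cQ-w\cQ(0)$ by at most $2|e|\,|(P_\gamma-wP_0)\xi|+2|e|^2$. By (\ref{det}), $|\{1+\gamma(1+B_k)\}^{-1}-w|\le C(|x_k|+\tau)$. So (\ref{sums}), for the unperturbed response, gives $|(P_\gamma-wP_0)\xi|=\OP(\sqrt{n\tau})=\OP(n/\sqrt p)$. Hence (\ref{key}) remains true. \qed

\subsection{Proofs of Corollaries \ref{jl} and \ref{iff}}

For Corollary \ref{jl}, condition on $\alpha$ and put $b=p^{-1/2}\alpha$. Both $|b|$ and $1/|b|$ are $\OP(1)$. We have $y=X\beta+\xi+e$ with $\xi=Ub+\epsilon$ and $e=(Z-U)b$. If $\iota=1$, the columns of $Z-U$ are independent. They have mean zero, because each column of $Z$ is exchangeable and sums to zero. The squared norm of the $j$th is at most $(n-1)(1-s_j)^2+n\bar u_j^2$, which has bounded mean. Hence $|e|=\OP(1)$. After rescaling, Theorem \ref{cons} applies with $\vartheta_n=0$. Finally, $|\alpha|^2=m\sigma_\alpha^2\{1+\OP(m^{-1/2})\}$.

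For Corollary \ref{iff}, both $J_1/h_0$ and $J_0$ are weighted averages of $x/(1+tx)^2$ over the nonzero eigenvalues $x$ of $\Sigma$. This function is $1$-Lipschitz in $x$, so $\vartheta_n\le x_+-x_-$. This proves sufficiency.

Conversely, take $b$ along an eigenvector with eigenvalue $x\in\{x_+,x_-\}$. Then
\[
J_1=\frac{h_0x}{(1+tx)^2},\qquad M=1-h_0+\frac{h_0}{1+tx}.
\]
By Theorem \ref{limit}, consistency forces $J_1/J_0\to h_0$ and $wM\to1-h_0$ at $\gamma_0$. The values $t$, $w$ and $J_0$ do not depend on $b$. So each of $x/(1+tx)^2$ and $1/(1+tx)$ takes asymptotically equal values at $x_+$ and $x_-$. Since $tx$ is bounded, $x_+-x_-\to0$. \qed

\subsection{Proof of Theorem \ref{clt}}

We have $\ddot{\bar S}=O(\tau)$. So Theorem \ref{limit} gives the existence and local uniqueness of $\hat\gamma$, and $\hat\gamma-\gamma_*=\OP(\sqrt p/n)$. Put $\mathcal W=W/(nwM)$. By (\ref{size}), $\mathcal W=\OP(n^{-1/2})$ and $\dot{\mathcal W}=\OP(p^{-1/2})$. By Lemma \ref{std},
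\[
S=\bar S+\dot{\mathcal W}+\oP(p^{-1/2}),\qquad\cQ/N=\sigma^2(1+\mathcal W)+\oP(p^{-1/2}).
\]
By Taylor expansion, the first vector in the theorem equals the second, with $\mathcal W$ in place of $\mathcal G$, up to $\oP(1)$. Every bounded linear combination of its components has the form $\cL W$, where
\[
\cL f=\frac{\sqrt p}n\Big\{a_1\tau\frac f{wM}+a_2\,\partial_\gamma\frac f{wM}\Big\}(\gamma_*)
\]
with bounded real $a_1,a_2$. It suffices to show that $\cL W$ is asymptotically normal with the mean and variance of $\cL(nwM\mathcal G)$. That mean is $\cL(nwM\mu)=O(1)$.

Put $Y=\cL(W-nwM\mu)$. By (\ref{rep}), $Y=\sum_i\cL F_i+O_2(\sqrt p/n)$. Since $\dot M=O(\tau)$, we have $\cL w=O(p^{-1/2})$. So (\ref{small}) shows that $\cL F_i$ and $\cL\Delta_i$ are $O_2(n^{-1/2})$. Applying $\cL$ in both arguments of (\ref{covar}) gives
\[
\E_i(\cL F_i\,\cL\Delta_i)=v_i+O_4(\sqrt p/n^2).
\]
Here the $v_i$ are nonrandom and $O(1/n)$, and $v=\sum_iv_i$ is the variance of $\cL(nwM\mathcal G)$.

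The variable $Y_i=Y-\cL\Delta_i$ does not depend on individual $i$, and $\E_i\cL F_i=0$. Choose $0<\eta\le1$ with $2+\eta<\nu/2$, and recall that $|e^{{\rm i}x}-1-{\rm i}x|\le2|x|^{1+\eta}$. For $\Psi(x)=\E e^{{\rm i}xY}$ we get, uniformly for bounded $x$,
\begin{align*}
\frac{d\Psi}{dx}&={\rm i}\sum_i\E\big\{\cL F_i\,(e^{{\rm i}xY}-e^{{\rm i}xY_i})\big\}+o(1)\\
&=-x\sum_i\E\big\{\E_i(\cL F_i\,\cL\Delta_i)\,e^{{\rm i}xY_i}\big\}+O(n^{-\eta/2})+o(1)\\
&=-xv\,\Psi(x)+o(1).
\end{align*}
Hence $\Psi(x)=e^{-vx^2/2}+o(1)$. The Cram\'er--Wold device, applied along subsequences, completes the proof. \qed

\subsection{Proof of Corollary \ref{noLD}}

When $\Sigma=I$, use $s=t/(1+t)$ as the parameter. Then
\[
\bar b=sb,\qquad M=1-h_0s,\qquad d=s\tilde s/\tau,\qquad R=1-h_0+h_0(1-s)(1-\tilde s).
\]
With $h=\gamma/(1+\gamma)$, (\ref{mpe}) gives $w=(1-h)/(1-hs)$ and $s(1-hs)=\tau h(1-s)$. So $s(\gamma_0)$ is the root of (\ref{seq}), $s\asymp\tau$, and
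\[
\bar S=\dot s\,(h-h_0)/\{(1-hs)M\}.
\]
By Theorem \ref{clt}, $\hat h-h_0$ is asymptotically distributed as $-M^2\partial_s\mathcal G$. Differentiation gives $-M^2\partial_s\mu=\mathcal B$, and $-M^2\partial_s(\phi_i/M)=\varphi_i$ up to an additive constant. For the Gaussian pair, $\cov(\rho^2,\tilde\rho^2)=2R^2$. Hence $n$ times the variance is
\[
\frac1n\sum_i\var(\varphi_i)-\var(\varphi^\circ)+M^4\partial_s\partial_{\tilde s}\Phi,\qquad\Phi=\frac{2R^2}{M\tilde M(1-d)} .
\]
At $\tilde s=s=s(\gamma_0)$ we have
\begin{equation}\label{atroot}
d=\frac{h_0s(1-s)}M,\qquad1-d=\frac RM,\qquad R=M(1-s)+s(1-h_0)=M^2+h_0(1-h_0)s^2 .
\end{equation}
Therefore $\Phi=2R/M$, $\partial_s\log\Phi=h_0(1-h_0)s/(MR)$, and
\[
\partial_s\partial_{\tilde s}\log\Phi=\frac{2h_0(1-h_0)}{R^2}+\frac1{\tau(1-d)^2}=\frac{2h_0(1-h_0)+h_0M(1-s)/s}{R^2}.
\]
It follows that
\[
M^4\partial_s\partial_{\tilde s}\Phi=\frac{2h_0M}{sR}\big\{h_0(1-h_0)^2s^3+2(1-h_0)sM^2+M^3(1-s)\big\}.
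\]
By the two expressions for $R$ in (\ref{atroot}), the quantity in braces is $R\{M^2+(1-h_0)s\}$. So the right side is $\cV_0$.

It remains to check that $\cV\asymp1/\tau$. Clearly $\cV_0\asymp1/\tau$ and $\cV=\cV_0+O(1)$. Also $\cV\ge M^4\partial_s\partial_{\tilde s}(\Phi d)$. Since $\partial_s\partial_{\tilde s}\log(\Phi d)\ge1/\tau$, this is at least $M^4\Phi d/\tau\ge1/C$. \qed

\subsection{Proof of Theorem \ref{eff}}

For REML, apply Corollary \ref{noLD} along any sequence of parameters in the supremum. There $\cV/\cV_0\to1$ and $\mathcal B=O(1/n)$, which gives the upper bound.

For the lower bound, project $\check h$ onto the interval $|h-h_0|\le L\sqrt{\cV_0/n}$. This does not increase the risk, and it makes the truncation of the loss irrelevant. Put
\[
\eta={\rm logit}\,h-{\rm logit}\,h_0,\qquad\check\eta={\rm logit}\,\check h-{\rm logit}\,h_0,\qquad a=\frac{L\sqrt{\cV_0/n}}{3h_0(1-h_0)}\asymp\frac{L\sqrt p}n .
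\]
For large $n$ we have $|\check\eta|\le4a$, and $|\eta|\le2a$ implies that $h$ lies in the interval.

We use the following prior. Let $\theta$ have density $a^{-1}\cos^2\{\pi\theta/(2a)\}$ on $[-a,a]$, and let $\omega\sim N(0,1)$ be independent of $\theta$. Put
\[
\gamma=\gamma_0e^\theta,\qquad\log\sigma_\epsilon^2=\omega-\int_0^\theta\{1-w(\gamma_0e^x)\}\,dx,\qquad b\sim N(0,\gamma\sigma_\epsilon^2I/p).
\]
Then $\eta=\theta+\zeta$, where $\zeta\sim\log(\chi_p^2/p)$ is independent of $(\theta,\omega,b/|b|)$.

Given $(\theta,\omega,U)$, we have $y\sim N(0,\sigma_\epsilon^2V)$. With $\omega$ fixed, the Fisher information for $\theta$ is $\frac12\E\,\tr(V^{-1}-wI)^2$. Now $\tr V^{-2}=\partial_\gamma(\gamma\,\tr V^{-1})$. So by (\ref{trv}) and (\ref{alg}) the information equals $\mathcal I\{1+o(1)\}$, uniformly in $\theta$, where
\[
\mathcal I=\frac{nw^2d}{2(1-d)}\Big|_{\gamma=\tilde\gamma=\gamma_0}\asymp\frac{n^2}p .
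\]
The prior of $\theta$ has information $\pi^2/a^2$. Lemma \ref{vt}, applied given $\omega$, yields
\begin{equation}\label{vtb}
\E(\check\eta-\theta)^2\ge\mathcal I^{-1}\{1-CL^{-2}-o(1)\}.
\end{equation}

We must pass from $\theta$ to $\eta$. Let $\bar\zeta=\E(\zeta\mid\eta,\sigma_\epsilon)$. Given $(\eta,\sigma_\epsilon)$, the data are independent of $\zeta$. Hence
\begin{equation}\label{orth}
\E(\check\eta-\theta)^2=\E(\check\eta-\eta+\bar\zeta)^2+\E(\zeta-\bar\zeta)^2\le\big(\|\check\eta-\eta\|_{L^2}+\|\bar\zeta\|_{L^2}\big)^2+\frac2p+O(p^{-2}).
\end{equation}
Let $\varpi$ be the joint density of $(\theta,\log\sigma_\epsilon^2)$. The conditional density of $\zeta$ is proportional to $\exp\{p(\zeta-e^\zeta)/2\}\,\varpi(\eta-\zeta,\log\sigma_\epsilon^2)$. Its derivative integrates to zero, so
\[
\frac p2\,\E(1-e^\zeta\mid\eta,\sigma_\epsilon)=\E(\partial_\theta\log\varpi\mid\eta,\sigma_\epsilon).
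\]
The right side has $L^2$ norm at most $\pi/a+1$, and $\|e^\zeta-1-\zeta\|_{L^2}=O(1/p)$. Therefore $\|\bar\zeta\|_{L^2}\le C/(pa)\le C\sqrt p/(nL)$. Similarly,
\[
\E(\check\eta-\eta)^21_{(|\zeta|>a)}\le36\,\E\zeta^4/a^2\le Cp/(nL)^2 .
\]

Finally, $w=(1-h_0)/M$ at $\gamma_0$. By (\ref{seq}) and (\ref{atroot}),
\[
nh_0^2(1-h_0)^2\Big(\frac1{\mathcal I}-\frac2p\Big)=\frac{2h_0M}{s(1-s)}\{MR-(1-h_0)^2s^2\}=\cV_0 .
\]
Since $\cV_0/n\asymp p/n^2$, we conclude from (\ref{vtb}) and (\ref{orth}) that
\[
h_0^2(1-h_0)^2\,\E(\check\eta-\eta)^21_{(|\zeta|\le a)}\ge\frac{\cV_0}n\{1-C/L-o(1)\}.
\]
On the event $|\zeta|\le a$ the parameter belongs to the set in the supremum, and $|\check h-h|=h_0(1-h_0)|\check\eta-\eta|\{1+o(1)\}$ uniformly. Thus $\mathcal R_L(\check h)\ge1-C/L-o(1)$. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Bonnet, A., Gassiat, E. and L\'evy-Leduc, C. (2015). Heritability estimation in high dimensional sparse linear mixed models. {\it Electron. J. Statist.} 9, 2099--2129.
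\item Burkholder, D. L. (1973). Distribution function inequalities for martingales. {\it Ann. Probab.} 1, 19--42.
\item Cheng, C. and Montanari, A. (2022). Dimension free ridge regression. arXiv:2210.08571.
\item Daetwyler, H. D., Villanueva, B. and Woolliams, J. A. (2008). Accuracy of predicting the genetic risk of disease using a genome-wide approach. {\it PLoS ONE} 3, e3395.
\item Dao, C., Jiang, J., Paul, D. and Zhao, H. (2021). Variance estimation and confidence intervals from high-dimensional genome-wide association studies through misspecified mixed model analysis. arXiv:2101.06638.
\item Dicker, L. H. (2014). Variance estimation in high-dimensional linear models. {\it Biometrika} 101, 269--284.
\item Dicker, L. H. and Erdogdu, M. A. (2016). Maximum likelihood for variance estimation in high-dimensional linear models. {\it Proc. AISTATS}.
\item Dobriban, E. and Wager, S. (2018). High-dimensional asymptotics of prediction: ridge regression and classification. {\it Ann. Statist.} 46, 247--279.
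\item Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. {\it Bernoulli} 1, 59--79.
\item Hu, X. and Li, X. (2022). Misspecification analysis of high-dimensional random effects models for estimation of signal-to-noise ratios. arXiv:2202.06400.
\item Jiang, J., Li, C., Paul, D., Yang, C. and Zhao, H. (2014). High-dimensional genome-wide association study and misspecified mixed model analysis. arXiv:1404.2355. Journal version: {\it Ann. Statist.} 44 (2016), 2127--2160.
\item Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. {\it Proc. NeurIPS}.
\item Mar\v cenko, V. A. and Pastur, L. A. (1967). Distribution of eigenvalues for some sets of random matrices. {\it Math. USSR-Sb.} 1, 457--483.
\item Misiakiewicz, T. and Saeed, B. (2024). A non-asymptotic theory of kernel ridge regression: deterministic equivalents, test error, and GCV estimator. arXiv:2403.08938.
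\item Rudelson, M. and Vershynin, R. (2015). Small ball probabilities for linear images of high-dimensional distributions. {\it Int. Math. Res. Not.} 2015, 9594--9617.
\item Silverstein, J. W. and Bai, Z. D. (1995). On the empirical distribution of eigenvalues of a class of large dimensional random matrices. {\it J. Multivariate Anal.} 54, 175--192.
\item Speed, D., Hemani, G., Johnson, M. R. and Balding, D. J. (2012). Improved heritability estimation from genome-wide SNPs. {\it Amer. J. Hum. Genet.} 91, 1011--1021.
\item Tikhomirov, A. N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. {\it Theory Probab. Appl.} 25, 790--809.
\item Verzelen, N. and Gassiat, E. (2018). Adaptive estimation of high-dimensional signal-to-noise ratios. {\it Bernoulli} 24, 3683--3710.
\item Wang, J. and Lin, X. (2026). Heritability estimation using genetic similarity representation. arXiv:2609.06392.
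\item Yang, J. {\it et al.} (2010). Common SNPs explain a large proportion of the heritability for human height. {\it Nature Genet.} 42, 565--569.
\end{list}

\end{document}
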